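\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ls}{\lesssim}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\eq}{\begin{equation}}
\newcommand{\eqe}{\end{equation}}

\begin{document}

\title{Large order bounds for the scattering amplitudes\\ of massive $\vp_4^4$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the local Borel transform of renormalized massive $\vp_4^4$-theory exists in Minkowski space, the physical region included. At $l$ loops the two-particle amplitude is bounded by $K^l(l+\log(s/m^2))^l$ for all energies and angles. All S-matrix elements between non-overlapping wave packets grow at most like $K^l\,l!$, with $K$ independent of the energies and of the number of particles. The proof uses flow equations for measures on the quadratic forms of the $\al$-representation, together with the oscillation in the largest $\al$-parameter. It extends the theorem of de Calan and Rivasseau from Euclidean Green functions to the quantities which describe scattering.
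\end{abstract}

\section{Introduction}

In $\vp_4^4$-theory two effects make the coefficients of perturbation theory grow factorially: the number of Feynman graphs, and the size of certain individual renormalized amplitudes. De Calan and Rivasseau [CR] proved in 1981 that together they produce at most one factorial. The Euclidean Green functions at order $l$ are bounded by $K^l\,l!$, so their Borel transforms converge near the origin. This was generalized in [FMRS], and in [DFR] the radius of convergence was shown to be at least the one predicted by the first renormalon. Keller [Kel] gave a proof by flow equations. Kopper [Kop2] combined the factorial bounds with the logarithmic large momentum bounds of [KM], a sharp form of Weinberg's theorem [Wei], and obtained a radius independent of the Euclidean momenta.

In Minkowski space the theory is understood order by order. The renormalized Green functions are tempered distributions [Hep2], [KKS], and the S-matrix exists [EG]. The behaviour of individual amplitudes under a common dilation of the momenta was analysed in [Poh]. Kopper [Kop1] proved that the four-point function is continuous at all real momenta if the mass is renormalized on-shell. None of these works controls its constants as functions of the order. For the superrenormalizable $\vp^4_2$-model, Borel summability of the two-body S-matrix is due to Eckmann and Epstein [EE], who start from the nonperturbative construction of that model.

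To our knowledge it has remained open {\it whether the Borel transform of a physical scattering amplitude of the four-dimensional theory converges anywhere outside the origin}. The Euclidean theorems do not answer this, since a bound on an analytic function at Euclidean momenta does not bound its values on the cuts. Nor do their proofs carry over. They rest on the damping factor $e^{-\al(p^2+m^2)}$, whose Minkowskian counterpart has modulus one.

We give a positive answer. Let $\Ga_{n,l}$ be the coefficient of $g^{l+n/2-1}$ in the connected, fully amputated $n$-point function with physical renormalization conditions. Put $\|p\|=\sum_{i,j<n}|p_i\cdot p_j|$. We show that for {\it all} real momenta
\eq
|\Ga_{4,l}(p)|\ \le\ K^l\,\bigl(\,l+\log(2+\|p\|/m^2)\,\bigr)^l\ .
\label{main1}
\eqe
This covers all thresholds, the fixed angle limit and the Regge limit, and it includes the nonplanar graphs. For every $n\ge4$ we show
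\eq
|\Ga_{n,l}(f)|\ \le\ c\ K^l\ l!\ \|f\|_{C^{2n}}\ .
\label{main2}
\eqe
Here $f$ is a compactly supported test function, either on momentum space or on the mass-shell. In the second case its support has to avoid coinciding momenta, as in the non-overlapping states of [Hep1]. The constant $c$ depends on $n$ and on the support, but $K$ does not. In particular the order of the distribution $\Ga_{n,l}$ is bounded independently of $l$. We do not optimize $K$, and we make no claim on the Borel transform outside its disc of convergence.

The starting point is the method of [Kop1], which has three ingredients. The flow equations generate an $\al$-parametric representation [KKS]. The two-point function, subtracted on-shell, cancels an adjacent propagator. Finally the phase depends on the largest parameter only through $\al+\omega/(\al+\beta)$, so that oscillation gains a power wherever the Landau singularities may lie. To make this uniform in the order we avoid the Taylor expansions and the sums of rational integrands of [KKS], [Kop1]. Section 2 sets up the flow equations. In section 3 we solve them for measures on a cone of quadratic forms. We bound these measures in total variation, and their cutoff dependence in a dual Lipschitz norm. The combinatorial weights of this induction are modelled on [Kop2]. Oscillation is then needed only at the largest scale. It gives (\ref{main1}) in section 4 and (\ref{main2}) in section 5, first for auxiliary renormalization conditions. Section 6 passes to physical ones.

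\section{The Flow Equations}

We set $m=1$ and $z=p^2-1$, where $p^2=p_0^2-\underline p^{\,2}$. Fix a nonincreasing function $\kappa$ with $\kappa(x)=1$ for $x\le1$, $\kappa(x)=0$ for $x\ge2$, and $|\pa_s^j\kappa(e^s)|\le c^{j+1}j!^2$ for all $j$. For $0<\tau\le1$ and $t\ge\tau$ we regularize the propagator $i/(z+i0)$ by
\eq
C^{\tau,t}(p)=\int_0^\infty\!\chi(\al)\,e^{i\al z}\,d\al\ ,\qquad
\chi(\al)=\kappa(\al/t)-\kappa(\al/\tau)\ .
\label{prop}
\eqe
Partial integration gives $z\,C^{\tau,t}=i\int\chi'(\al)e^{i\al z}d\al$. With $h(x)=-x\kappa'(x)$, the derivative $\dot C=\pa_tC^{\tau,t}$ satisfies
\[
\dot C=\int e^{i\al p^2}d\gamma(\al)\ ,\qquad
z\,\dot C=\int e^{i\al p^2}d\tilde\gamma(\al)\ ,
\]
\[
d\gamma=t^{-1}h(\al/t)\,e^{-i\al}d\al\ ,\qquad
d\tilde\gamma=i\,t^{-2}h'(\al/t)\,e^{-i\al}d\al\ .
\]
These two measures are supported in $[t,2t]$ and do not depend on $\tau$. Their total variations are $O(1)$ and $O(1/t)$.

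Let $L_{n,l}=L^{\tau,t}_{n,l}(p_1,\ldots,p_n)$, with $n$ even and $\sum p_i=0$, be the sum of the connected, free propagator amputated Feynman graphs of loop order $l$ with propagator (\ref{prop}). The vertices are $-ig$ and the local counter terms. The latter carry loop orders $\ge1$ and have the form ${\rm const}$ for four legs and ${\rm const}+{\rm const}'z$ for two legs. Then $L_{2,0}=0$. Since $L_{n,l}$ is proportional to $g^{l+n/2-1}$, we put $g=1$ until section 6. At fixed $\al$-parameters the loop integrals are Fresnel integrals,\footnote{They are defined by inserting a Euclidean Gaussian factor and removing it afterwards.} based on
\eq
\int\frac{d^4k}{(2\pi)^4}\ e^{i\al k^2}=\frac{-i}{16\pi^2\al^2}\ .
\label{fres}
\eqe
Differentiating one line with respect to $t$ gives the flow equations (FE) [Pol], [KKS]
\eq
\pa_tL_{n,l}=\La_{n,l}+\frac12\sum_{I}\sum_{l_1+l_2=l}
L_{n_1,l_1}(p_I,-q)\ \dot C(q)\ L_{n_2,l_2}(p_{I^c},q)\ ,
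\label{fe}
\eqe
\[
\La_{n,l}=\frac12\int\frac{d^4k}{(2\pi)^4}\ \dot C(k)\,L_{n+2,l-1}(p,k,-k)\ .
\]
Here $I\subset\{1,\ldots,n\}$ has $n_1-1$ elements, $n_1+n_2=n+2$, and $q=\sum_{i\in I}p_i$. We order the pairs $(n,l)$ by $n+2l$, and for equal $n+2l$ by $l$. The r.h.s.\ of (\ref{fe}) then contains only earlier pairs. Hence the solution is determined by its values at $t=\tau$, which are the vertices.

When the index $l$ is omitted we mean the formal series in the loop order. With $C=C^{\tau,t}$ put
\[
Y=1+CL_2\ ,\qquad \Sigma=L_2/Y\ ,\qquad
\Ga_n=L_n\Big/\prod_{i=1}^nY(p_i)\quad(n\ge4)\ .
\]
The full propagator is $CY=C/(1-C\Sigma)$, so $\Sigma$ is the self-energy. The function $\Ga_n$ is the sum of those graphs of $L_n$ in which no line separates a single external leg from the others. In particular $\Ga_4$ is one-particle irreducible. From (\ref{fe}) we get $\pa_tY=\dot CL_2Y+C\La_2$, and therefore
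\eq
\pa_t\Sigma=\frac{\La_2}{Y^2}\ ,\qquad
\pa_t\Ga_4=\frac1{\prod_iY(p_i)}
\Bigl(\La_4-L_4\sum_{i=1}^4\frac{C\La_2}{Y}(p_i)\Bigr)\ .
\label{fe1}
\eqe
Every term in (\ref{fe1}) contains a loop integral $\La$.

The renormalized theory is the limit $\tau\to0$, $t\to\infty$. We will prove that this limit exists in any order, and that $t\to\infty$ reproduces Feynman's $i0$-prescription.

\section{Integral representations and large order behaviour}

Let $H_n=\{x\in\R^n:\sum x_i=0\}$, so that $p^\mu=(p_1^\mu,\ldots,p_n^\mu)\in H_n$. For a symmetric bilinear form $A$ on $H_n$ we write $A(x)=A(x,x)$ and
\[
A[p]=A(p^0)-\sum_{\mu=1}^3A(p^\mu)\ ,\qquad
|A|=\max_{i,j,i',j'}|A(e_i-e_j,e_{i'}-e_{j'})|\ .
\]
Expanding in the basis $e_i-e_n$ shows that $|A[p]|\le|A|\,\|p\|$.

A connected graph with parameters $\al_e>0$ and $n$ marked vertices, not necessarily distinct, is an electrical network [Nak]. Its form $A(x)$ is the minimum of $\sum\al_eq_e^2$ over all flows $q$ with sources $x$. Let $\cN_n$ be the closure of the set of these forms. They are positive semidefinite, so $|A|=\max A(e_i-e_j)$ on $\cN_n$. We identify $\cN_2$ with $[0,\infty)$ through $A[p]=b\,p^2$. The maximum principle for the electric potential gives
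\eq
|A(x,w)|\le A(w)\qquad\mbox{for }x=e_i-e_j\,,\ \ w=e_{i'}-e_{j'}\ .
\label{max}
\eqe

Two networks can be joined by a line of resistance $\al$. The last two marked vertices of a network can also be joined to each other. With $q=\sum_{i\in I}x_i$ and $w=e_{n+1}-e_{n+2}$ the resulting forms in $\cN_n$ are
\[
(A_1\circ_\al A_2)(x)=A_1(x_I,-q)+A_2(x_{I^c},q)+\al q^2\ ,\qquad
(S_\al A)(x)=A(x)-\frac{A(x,w)^2}{\al+A(w)}\ ,
\]
where $(x_I,-q)$ and $(x_{I^c},q)$ are vectors in $H_{n_1}$ and $H_{n_2}$. They satisfy
\eq
|A_1\circ_\al A_2|\le|A_1|+|A_2|+\al\ ,\qquad |S_\al A|\le|A|\ ,
\label{size}
\eqe
\eq
|A_1\circ_\al A_2-A_1'\circ_\al A_2|\le|A_1-A_1'|\ ,\qquad
|S_\al A-S_\al A'|\le4\,|A-A'|\ .
\label{lip}
\eqe
Only the last inequality needs an argument. The conditions (\ref{max}) are linear, so they hold on the segment from $A$ to $A'$. There the derivative of $(S_\al A)(x,y)$ in the direction $\delta A$ is $\delta A(x-r_xw,\,y-r_yw)$, where $r_x=A(x,w)/(\al+A(w))$. By (\ref{max}) we have $|r_x|\le1$ for $x=e_i-e_j$, which gives the factor $4$.

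For complex measures on $\cN_n$ we set
\[
W_t(A)=e^{|A|/t}\ ,\qquad \|\mu\|_t=\int W_t\,d|\mu|\ ,\qquad
[\mu]_t=\int(W_t-1)\,d|\mu|\ .
\]
Let $\theta=\min(t,1)$, and let $\cF_t$ be the set of functions $\phi$ on $\cN_n$ with
\[
|\phi|\le W_t\ ,\qquad
|\phi(A)-\phi(A')|\le\theta^{-1}|A-A'|\,\max(W_t(A),W_t(A'))\ .
\]
The dual norm is $\|\mu\|^*_t=\sup_{\phi\in\cF_t}|\langle\mu,\phi\rangle|\le\|\mu\|_t$. All three quantities are nonincreasing in $t$.

We look for solutions of the FE of the form
\eq
L_{n,l}=\int e^{iA[p]}\,d\mu_{n,l}(A)\quad(n\ge4)\ ,\qquad
L_{2,l}=a_l+z\int_0^\infty e^{ibp^2}\,d\mu_{2,l}(b)\ ,
\label{rep}
\eqe
where $\mu_{n,l}$ and $a_l$ depend on $\tau$ and $t$. We write $\|L_{n,l}\|_t=\|\mu_{n,l}\|_t$ for $n\ge4$, and $\|L_{2,l}\|_t=|a_l|+t^{-1}\|\mu_{2,l}\|_t$. The starred norms are defined in the same way. The auxiliary renormalization conditions are
\eq
a_l\big|_{t=\infty}=0\ ,\qquad
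\langle\mu_{2,l},1\rangle\big|_{t=1}=0\ ,\qquad
\langle\mu_{4,l},1\rangle\big|_{t=1}=-i\,\delta_{l,0}\ .
\label{rc}
\eqe
The first of them puts the mass on-shell. For a number $N$ we define
\[
X=N+\log\max(t,1)\ ,\qquad
B_{n,l}=\frac{3\ n!\ K_0^{\,n+4l-4}}{n^3\,(l+1)^2}\ X^l\ .
\]

\noindent{\bf Proposition}:\\
{\it There is an absolute constant $K_0$ such that the following holds for $0<\tau\le1$ and $t\ge\tau$.\\[.1cm]
i) The counter terms can be chosen such that (\ref{rep}) and (\ref{rc}) hold.\\[.1cm]
ii) For any $N\ge\max(2(n+2l),\log(1/\tau))$ and $n\ge4$,
\[
\|L_{n,l}\|_t\le t^{\frac{n-4}2}\,B_{n,l}\ .
\]
iii) Under the same condition on $N$, with $n=4$ and $n=2$ respectively,
\[
[\mu_{4,l}]_t\le B_{4,l}/X\ ,\qquad \|L_{2,l}\|_t\le t^{-1}B_{2,l}/X\ .
\]
iv) Let $L'$ be the solution for a cutoff $\tau'\in[\tau/2,\tau]$, and let also $N\ge\log(1/\tau')$. Then $\Delta L=L-L'$ satisfies, for $n\ge2$,
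\[
\|\Delta L_{n,l}\|^*_t\le10\,\rho(t)\ t^{\frac{n-4}2}\,B_{n,l}\ ,\qquad
\rho(t)=\tau^{1/2}\max(t,1/t)^{1/2}\ .
\]}

\noindent{\it Proof}:\\
We use induction in the order described after (\ref{fe}). A number $N$ admissible for $(n,l)$ is admissible for all earlier pairs. In this proof $\ls$ hides absolute constants, independent of $K_0$. The induction starts with $\mu_{4,0}=-i\delta_0$, where $\delta_0$ is the unit mass at $A=0$. Items i)--iii) are proven together.\\[.1cm]
i) We first express the r.h.s.\ of the FE through measures. By (\ref{fres}), the loop term $\La_{n,l}$ is represented by the measure ${\cal L}\mu_{n+2,l-1}$, where
\eq
\langle{\cal L}\mu,\phi\rangle=\frac{-i}{32\pi^2}\int d\mu(A)\int d\gamma(\al)\
\frac{\phi(S_\al A)}{(\al+A(w))^2}\ .
\label{loop}
\eqe
From (\ref{size}) we get $\|{\cal L}\mu\|_t\ls t^{-2}\|\mu\|_t$ and $[{\cal L}\mu]_t\ls t^{-2}[\mu]_t$.

A bilinear term with $n_1,n_2\ge4$ is represented by the image of $\mu_{n_1,l_1}\otimes\gamma\otimes\mu_{n_2,l_2}$ under $A_1\circ_\al A_2$. If one factor is a two-point function, we absorb its $z$ in the propagator:
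\[
\dot C\,L_{2,l}=\int e^{ibp^2}d\lambda_l(b)\ ,\qquad
\lambda_l=a_l\,\gamma+\tilde\gamma*\mu_{2,l}\ ,\qquad
\|\lambda_l\|_t\ls\|L_{2,l}\|_t\ .
\]
For $n\ge4$ such a term attaches a line of resistance $b$, with weight $\lambda_l$, to one leg of the other factor. This defines $\dot\mu_{n,l}$ for $n\ge4$.

For $n=2$ the r.h.s.\ of the FE equals $\int e^{ibp^2}d\nu+z\int e^{ibp^2}d\sigma$, with
\[
\nu={\cal L}\mu_{4,l-1}+\sum_{l_1+l_2=l}a_{l_2}\lambda_{l_1}\ ,\qquad
\sigma=\sum_{l_1+l_2=l}\lambda_{l_1}*\mu_{2,l_2}\ .
\]
We insert the identity $e^{ibp^2}=e^{ib}+iz\int_0^be^{i(b-b')}e^{ib'p^2}db'$ and obtain
\[
\dot a_l=\langle\nu,e^{ib}\rangle\ ,\qquad
\dot\mu_{2,l}={\cal D}\nu+\sigma\ ,\qquad
\langle{\cal D}\nu,\phi\rangle=i\int d\nu(b)\int_0^be^{i(b-b')}\phi(b')\,db'\ .
\]
Note that $\|{\cal D}\nu\|_t\le t\,[\nu]_t$. Altogether, for all $n\ge2$,
\eq
\|\dot L_{n,l}\|_t\ls t^{-2}\|L_{n+2,l-1}\|_t
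+\sum\binom n{n_1-1}\|L_{n_1,l_1}\|_t\,\|L_{n_2,l_2}\|_t\ ,
\label{r1}
\eqe
and more precisely
\eq
t^{-1}\|\dot\mu_{2,l}\|_t\ls t^{-2}[\mu_{4,l-1}]_t+\sum\|L_{2,l_1}\|_t\,\|L_{2,l_2}\|_t\ .
\label{r2}
\eqe

We integrate these equations as follows:
\begin{align}
\mu_{n,l}(t)&=\int_\tau^t\dot\mu_{n,l}(s)\,ds &&(n\ge6)\ ,\nonumber\\
\mu_{n,l}(t)&=\int_\tau^t\dot\mu_{n,l}(s)\,ds
-\delta_0\int_\tau^1\langle\dot\mu_{n,l}(s),1\rangle\,ds &&(n=2,4;\ l\ge1)\ ,\label{int}\\
a_l(t)&=-\int_t^\infty\dot a_l(s)\,ds\ .\nonumber
\end{align}
The last integral converges by the bound in iii) below. Conditions (\ref{rc}) hold, and the values at $t=\tau$ are local vertices. So (\ref{rep}) is the sum of graphs with these vertices.\\[.1cm]
ii) We have $\binom n{n_1-1}n_1!\,n_2!=n!\,n_1n_2$, as well as $\sum(n_1n_2)^{-2}\ls n^{-2}$ and $\sum(l_1+1)^{-2}(l_2+1)^{-2}\ls(l+1)^{-2}$. Hence
\eq
B_{n+2,l-1}\ls K_0^{-2}\,\frac{n^2}X\,B_{n,l}\ ,\qquad
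\sum\binom n{n_1-1}B_{n_1,l_1}B_{n_2,l_2}\ls K_0^{-2}\,n\,B_{n,l}\ .
\label{comb}
\eqe
Since $n\le X$, (\ref{r1}) gives $\|\dot L_{n,l}\|_t\ls K_0^{-2}\,n\,t^{(n-6)/2}B_{n,l}$. Let $n\ge6$. As $B_{n,l}$ is nondecreasing in $t$, integration yields the claimed bound times a factor $\ls K_0^{-2}n/(n-4)$. This factor is less than $1$ for large $K_0$.

For $n=4$ each bilinear term contains a two-point function, which supplies a factor $1/X$ by iii). Thus
\eq
\|\dot\mu_{4,l}\|_t\ls K_0^{-2}\,t^{-1}B_{4,l}/X\ .
\label{mu4}
\eqe
For $l\ge1$ the function $B_{4,l}/X$ is nondecreasing in $t$ and constant for $t\le1$. The integrals in (\ref{int}) therefore cost a factor $\log(t/\tau)+\log(1/\tau)\le2X$. This proves ii).\\[.1cm]
iii) By convexity $W_t-1\le(s/t)(W_s-1)$ for $s\le t$. Also $[\delta_0]_t=0$. Hence $[\mu_{4,l}]_t\le\int_\tau^t(s/t)\|\dot\mu_{4,l}(s)\|_s\,ds$, and (\ref{mu4}) gives the first bound.

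For $n=2$, (\ref{r1}), (\ref{r2}) and (\ref{comb}) give
\[
|\dot a_l|\ls K_0^{-2}\,t^{-2}B_{2,l}/X\ ,\qquad
\|\dot\mu_{2,l}\|_t\ls K_0^{-2}\,t^{-1}B_{2,l}/X^2\ .
\]
Moreover $\dot\mu_{2,1}=0$, since ${\cal D}\delta_0=0$. For $l\ge2$ we integrate $\dot\mu_{2,l}$ as we did $\dot\mu_{4,l}$, at the cost of a factor $2X$. For $a_l$ we use that, for $s\ge t$ and $0\le j\le l$,
\eq
X(s)^j\le X(t)^j\,(s/t)^{j/N}\le X(t)^j\,(s/t)^{1/4}\ .
\label{slow}
\eqe
Thus $\|L_{2,l}\|_t\ls K_0^{-2}t^{-1}B_{2,l}/X$, which proves iii).\\[.1cm]
iv) For $t\ge\tau$, $L$ and $L'$ solve the same equations. We check that the operations in i) are bounded for the dual norm.

Let $\phi\in\cF_t$ and $\al\in[t,2t]$. By (\ref{size}) and (\ref{lip}), the function $(\al+A(w))^{-2}\phi(S_\al A)$ belongs to $6t^{-2}\cF_t$. The function $\phi(\,\cdot\circ_\al A_2)$ belongs to $e^2W_t(A_2)\cF_t$. The same argument applies to the attachment of a line and to convolutions on $\cN_2$. The function $e^{ib}$ is in $\cF_t$. Finally $\psi(b)=\int_0^be^{i(b-b')}\phi(b')db'$ satisfies $|\psi|\le tW_t$ and $|\psi'|\le(1+t)W_t\le2t\theta^{-1}W_t$, so $\psi\in2t\cF_t$.

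Write $L_{n_1}L_{n_2}-L'_{n_1}L'_{n_2}=\Delta L_{n_1}L_{n_2}+L'_{n_1}\Delta L_{n_2}$. Then (\ref{r1}) holds for $\Delta\dot L$, with the dual norm on each difference and the total variation norm on the other factor. By induction, ii), iii) and (\ref{comb}),
\eq
\|\Delta\dot L_{n,l}\|^*_t\ls K_0^{-2}\,n\,\rho(t)\,t^{\frac{n-6}2}B_{n,l}\ .
\label{src}
\eqe
The function $\rho$ satisfies $\rho(\tau)=1$ and $\rho(s)\le\rho(t)\max(s/t,t/s)^{1/2}$.

For $n\ge6$ the initial value is bounded by $\tau^{(n-4)/2}B_{n,l}\le\rho(t)\,t^{(n-4)/2}B_{n,l}$. The integral of (\ref{src}) is bounded by the same expression times a factor $\ls K_0^{-2}n/(n-5)$. For $\Delta a_l$ we integrate (\ref{src}) from $t$ to $\infty$. With (\ref{slow}) we get $|\Delta a_l|\ls K_0^{-2}\rho(t)\,t^{-1}B_{2,l}$.

It remains to bound $d=\Delta\mu_{n,l}$ for $n=2,4$. We know that
\[
\|d(\tau)\|_\tau\le2B_{n,l}\ ,\qquad \langle d(1),1\rangle=0\ ,\qquad
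\|\dot d(s)\|_s^*\ls K_0^{-2}s^{-1}\rho(s)B_{n,l}\ .
\]
For $s\le t\le1$ and $\phi\in\cF_t$ we claim
\eq
\phi-\phi(0)\ \in\ 4\,(s/t)\,\cF_s\ .
\label{contr}
\eqe
The Lipschitz bound is clear. Further $|\phi(A)-\phi(0)|\le\min(2,|A|/t)\,W_t(A)$. For $s\ge t/2$ we use the first entry of the minimum. For $s\le t/2$ we use the second one, together with $xe^{x/2}\le e^x$ at $x=|A|/s$. This proves (\ref{contr}). Now
\[
\langle d(t),\phi\rangle=\langle d(\tau),\phi-\phi(0)\rangle
+\int_\tau^t\langle\dot d(s),\phi-\phi(0)\rangle\,ds
-\phi(0)\int_t^1\langle\dot d(s),1\rangle\,ds\ .
\]
For $t\le1$, $B_{n,l}$ is constant and $\rho=(\tau/t)^{1/2}$. So $\|d(t)\|_t^*\le(8+O(K_0^{-2}))\rho(t)B_{n,l}$. For $t\ge1$ we integrate (\ref{src}) from $1$ to $t$ and obtain a bound of the same form. For large $K_0$ this proves iv).\qed

We now pass to the amputated functions. From here on the constants may depend on $n$, but never on $l$ or on the cutoffs. Let $t\ge1$, $N=2(n+2l)+\log(1/\tau)$ and $P\ge2+\|p\|$. Series truncated after order $l$ form a Banach algebra with the norm $\sum_{j\le l}|F_j|\,(K_1X)^{-j}$.

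For $|{\rm Im}\,p^2|\le1/t$ we have $|C|\ls t$ and $|zC|\ls1$. Hence $|Y_j|\ls t\|L_{2,j}\|_t\ls(K_0^4X)^j$ for $j\ge1$. We fix the absolute constant $K_1\ge2K_0^4$ so large that $Y-1$ has norm at most $1/2$. Then $Y^{-1}$ has norm at most $2$.

For real $p$ the function $e^{iA[p]}$ lies in $P\cF_t$. Also $\Delta Y=C^{\tau,t}\Delta L_2-C^{\tau',\tau}L_2'$, with $|C^{\tau',\tau}|\ls\tau$. By iv), $\Delta Y$ has norm $\ls P(\tau t)^{1/2}$. The Proposition thus gives, for $n\ge4$,
\eq
|\Ga_{n,l}|\ls t^{\frac{n-4}2}(K_1X)^l\ ,\qquad
|\Delta\Ga_{n,l}|\ls P\,\tau^{1/2}\,t^{\frac{n-3}2}(K_1X)^l\ .
\label{amp}
\eqe
In the same way $|\Sigma_l|\ls(K_1X)^l$ and $|\Delta\Sigma_l|\ls(\tau t)^{1/2}(K_1X)^l$ for complex $p^2$ within distance $1/t$ of $[0,2]$. By Cauchy's estimate, $\Sigma_l'=\pa_{p^2}\Sigma_l$ obeys these bounds on $[0,2]$ with one more factor $t$.

Let $F^{\tau,t}$ stand for $\Ga_{n,l}(p)$, or for $\Sigma_l$ or $\Sigma_l'$ on $[0,2]$. In the last two cases put $n=P=2$. Define
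\[
\cK=\bigl(64K_1(l+\log P)\bigr)^l\ ,\qquad \tau_T=P^{-4}\,T^{-2n}\ .
\]
We have $X=4l+2n+\log(t/\tau)$. For $T\ge1$ and $t\in[T,2T]$, the inequality $(x+y)^l\le x^le^{ly/x}$ with $x=64(l+\log P)$ shows
\eq
(K_1X)^l\ls\cK\ T^{\frac{2n+1}{64}}\,\max(1,\tau_T/\tau)^{1/64}\ .
\label{X}
\eqe
We insert this in the preceding bounds, and sum the bounds on differences over successive halvings of $\tau$. For $t\in[T,2T]$ the result is
\begin{align}
|F^{\tau,t}|&\ls\cK\,T^{n-1/2}&&(\tau\ge\tau_T)\ ,\label{A}\\
|F^{\tau,t}-F^{\tau',t}|&\ls\cK\,T^{-1/4}(\tau/\tau_T)^{1/4}&&(\tau'\le\tau\le\tau_T)\ .\label{B}
\end{align}
Both bounds persist when $F$ is integrated against a bounded function of compact support. They reduce our task to a single estimate.

\medskip\noindent{\bf Lemma 1}: {\it Suppose that for some $T_*\ge1$
\eq
|F^{\tau,t}-F^{\tau,T}|\ls\cK\,T^{-1/4}\qquad
\mbox{for }T\ge T_*\,,\ \ t\in[T,2T]\,,\ \ \tau\ge\tau_T\ .
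\label{C}
\eqe
Then $F^{\tau,t}$ converges for $\tau\to0$ and $t\to\infty$, jointly or in either order. The limit is $\ls\cK\,T_*^n$.}

\medskip\noindent{\it Proof}: If $\tau<\tau_T$, (\ref{B}) allows us to replace $\tau$ by $\tau_T$ in both terms of (\ref{C}). So (\ref{C}) holds for all $\tau$. Summing over $T=2^jT_*$ gives convergence for $t\to\infty$, uniformly in $\tau$. At fixed $t$, (\ref{B}) gives convergence for $\tau\to0$. The bound follows from this sum and from (\ref{A}), (\ref{B}) at $T=T_*$.\qed

\section{The four-point function}

So far the phases have played no role. We now use the one attached to the differentiated line, as in [Kop1]. Let $t\ge1$, fix $A$ in (\ref{loop}), and take $\phi(A)=e^{iA[p]}$ with $p$ real. Put $\beta=A(w)\ge0$, and let $\omega\in\R$ be the Minkowski square of the four-vector with components $A(p^\mu,w)$. The $\al$-integral is $\int u\,e^{i\Phi}d\al$, where
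\[
u=\frac{h(\al/t)}{t\,(\al+\beta)^2}\ ,\qquad
\Phi={\rm const}-\frac\omega{\al+\beta}-\al\ .
\]
The derivative $\Phi'=\omega(\al+\beta)^{-2}-1$ is monotone. Where $|\Phi'|\le1/2$ we have
\[
|\Phi''|=\frac{2(1+\Phi')}{\al+\beta}\ \ge\ \frac1{2t+\beta}\ .
\]

We recall van der Corput's lemma [Ste, ch.~VIII, \S1.2]. Suppose that on an interval either $|\Phi''|\ge\lambda^2$, or $|\Phi'|\ge\lambda$ with $\Phi'$ monotone. Then $|\int ue^{i\Phi}|\ls\lambda^{-1}(\sup|u|+\int|u'|)$, with an absolute constant.

The interval $[t,2t]$ splits into at most three intervals of these types, and $\sup|u|+\int|u'|\ls t^{-1}(t+\beta)^{-2}$. So the $\al$-integral is $\ls t^{-1}(t+\beta)^{-3/2}$, whatever the value of $\omega$. Integrating over $A$ we obtain, for all real $p$,
\eq
|\La_{n,l}(p)|\ls t^{-5/2}\,\|\mu_{n+2,l-1}\|_t\ .
\label{vdc}
\eqe
For $n=2$ this also holds when $|{\rm Im}\,p^2|\le1/t$. Indeed $u$ is then multiplied by $\exp(-{\rm Im}\,p^2\cdot S_\al A)$, which is monotone in $\al$ and at most $W_t(A)$.

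In the Banach algebra of section 3, $\La_4$ thus has norm $\ls t^{-3/2}$ and $\La_2$ has norm $\ls t^{-5/2}$. Inserting this in (\ref{fe1}), and using Cauchy's estimate for $\Sigma'$, we find
\[
|\pa_t\Ga_{4,l}|\,,\ \ |\pa_t\Sigma_l|\,,\ \ |\pa_t\Sigma'_l|\ \ls\ t^{-3/2}\,(K_1X)^l\ .
\]
For $n\le4$ the power of $T$ in (\ref{X}) is less than $1/4$. Hence (\ref{C}) holds with $T_*=1$.

By Lemma 1, $\Ga_{4,l}$ converges uniformly on each set $2+\|p\|\le P$, and the limit is $\ls\cK$. This is (\ref{main1}) for the conditions (\ref{rc}). The limit is continuous, in agreement with [Kop1]. Likewise $\Sigma_l$ converges in $C^1[0,2]$. At $p^2=1$ we have $\Sigma=a/Y$, which tends to zero along $\tau=\tau_t$ by iii) and (\ref{X}). Therefore the limit satisfies, for $l\ge1$,
\eq
\Sigma_l(1)=0\ ,\qquad |\Sigma_l'(1)|\le(K_2\,l)^l\ .
\label{sig}
\eqe

\section{The S-matrix}

For $n\ge6$ the Green functions have poles and must be smeared. We will show that, after smearing, the contribution of the scale $T$ decays very fast once $T$ exceeds a power of $l$. A crude estimate of the individual graphs then suffices. Below that scale the bounds of section 3 lose only a power of $l$.

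Let $n\ge4$. By a partition of unity we may work in one coordinate chart, of one of two kinds.

{\it Off-shell}, the coordinates $y=(p_1,\ldots,p_{n-1})$ range over a ball.

{\it On-shell}, we consider a neighbourhood of a point of
\[
M_n=\{\,p:\ \textstyle\sum p_i=0\,,\ \ p_i^2=1\,,\ \ p_i\ne p_j\mbox{ for }i\ne j\,\}\ .
\]
We call the leg $i$ incoming if $p_i^0>0$ and outgoing otherwise. On $M_n$ no two legs of the same kind have parallel momenta, and each kind occurs at least twice. It follows that $p\mapsto u=(p_1^2,\ldots,p_n^2)$ is a submersion there. We choose real analytic coordinates $(u,y)$ with $y\in\R^{3n-4}$. We take the chart so small that $|u_i-1|\le1/10$, and that momenta of the same kind stay uniformly non-parallel.

In both cases let $f$ be supported in a fixed compact subset of the $y$-domain, and put
\[
F^{\tau,t}(f)=\int f(y)\,\Ga_{n,l}^{\tau,t}(p)\,dy\ .
\]
The number $P$ is now fixed by the chart. The constants, also written $c$, may depend on $n$, on the chart and on the compact set. All bounds will be uniform in $u$. We put $J=l+1$.

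A graph of $\Ga_{n,l}$ has at most $cJ$ lines and vertices. Its two-leg vertices lie on chains of internal lines. We orient each chain and absorb each factor $z$ in the following line. The graph then contributes a product of vertex constants times
\eq
\Bigl(\frac{-i}{16\pi^2}\Bigr)^{l'}\int\prod_e\chi_e(\al_e)\,d\al_e\ \ U(\al)^{-2}\,e^{i\Psi}\ ,\qquad
\Psi=A[p]-\sum_e\al_e\ .
\label{graph}
\eqe
Here $\chi_e$ is $\chi$ or $i\chi'$, $l'\le l$ is the number of loops, $U$ is the Kirchhoff polynomial, and $A$ is the form of the network [Nak]. We regard $\Psi$ as a function of $y$ and of $s_e=\log\al_e$.

\medskip\noindent{\bf Lemma 2}: {\it For each graph of $\Ga_{n,l}$ we have $\ \max_e\al_e\le c\,J^2\,|\nabla_{s,y}\Psi|$.}

\medskip\noindent{\it Proof}: We make the classical space-time picture of the Landau equations [CN], [IS] quantitative. Let $\eta>0$ be any upper bound for $|\nabla\Psi|$.

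Let $q_e$ be the four-vector of currents in the line $e$. Currents in a network contain no directed cycle, so each component of $q_e$ is bounded by the sum of the moduli of its sources. Thus $|q_e|\le c$ in the Euclidean norm. By Ohm's law there are points $x_v\in\R^4$ with $x_{v'}-x_v=\al_eq_e$ whenever $q_e$ flows from the vertex $v$ to $v'$. Let $x_i$ be the point at which the leg $i$ is attached. Then
\eq
\pa_{s_e}\Psi=\al_e(q_e^2-1)\ ,\qquad
\delta_p\Psi=2\sum_e\al_e\,q_e\cdot\delta q_e=-2\sum_ix_i\cdot\delta p_i\ .
\label{grad}
\eqe

Off-shell, the variation $\delta p_i=(p_i^0,\underline 0)$ gives $\sum_e\al_e(q_e^0)^2\le c\eta$. Hence $\al_e\le\al_eq_e^2+\eta\le c\eta$.

On-shell, the admissible variations are those with $\sum\delta p_i=0$ and $p_i\cdot\delta p_i=0$. Their annihilator consists of the configurations $x_i=x_0+\sigma_ip_i$. After a translation, (\ref{grad}) therefore provides real numbers $\sigma_i$ with $|x_i-\sigma_ip_i|\le c\eta$. For two legs $i\ne j$ of the same kind this implies
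\eq
|x_i|\le c\,(\eta+|x_i-x_j|)\ .
\label{two}
\eqe

Call a line {\it long} if $\al_e\ge10\eta$. For a long line $|q_e^2-1|\le1/10$. Its ends are timelike separated, their times differ by at least $0.9\,\al_e$, and it carries positive energy towards its later end. The ends of any other line are at distance at most $\eta_1=c\eta$. It suffices to show that the times of all vertices lie in an interval of length $cJ^2\eta$.

Order these times. If no two consecutive ones differ by more than $\eta_1$, we are done. Otherwise consider the subgraph spanned by the vertices after the last such gap. Let $\cV$ be a connected component of it which contains a latest vertex. The times in $\cV$ differ by at most $cJ\eta$. Each line within $\cV$ is timelike or has length at most $\eta_1$. So $\cV$ has diameter at most $cJ^2\eta$.

At least one line joins $\cV$ to the rest of the graph. All such lines cross the gap, so they are long and bring positive energy into $\cV$. Hence at least one outgoing leg is attached to $\cV$. Suppose that there is only one. It carries the sum of all momenta entering $\cV$, through lines or incoming legs. Mass is superadditive on the forward cone, and $2\sqrt{0.9}>\sqrt{1.1}$. So this sum has just one term. Then a single line separates one external leg from the others, which is excluded in $\Ga_n$.

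Thus two outgoing legs are attached to $\cV$. By (\ref{two}), the latest time is at most $cJ^2\eta$. The same argument applied to the first gap and the incoming legs shows that the earliest time is at least $-cJ^2\eta$.\qed

We now verify (\ref{C}) with
\[
T_*=c_*\,J^{44}\ ,
\]
for a sufficiently large constant $c_*$. Let $\|f\|_{C^{2n}}\le1$, $T\ge T_*$, $t\in[T,2T]$ and $\tau\ge\tau_T$.

Take a compactly supported kernel with integral $1$, with vanishing moments of orders $1,\ldots,2n-1$, and with $j$-th derivatives bounded by $c^{j+1}j!^2$. Convolving $f$ with this kernel at the scale $T^{-1/2}$ gives a function $f_T$ with
\[
|f-f_T|\le c\,T^{-n}\ ,\qquad |\pa^jf_T|\le c^{j+1}\,T^{j/2}\,j!^2\ .
\]
For large $c_*$ its support stays in a fixed compact subset of the chart. By (\ref{A}), $f-f_T$ contributes $\ls\cK\,T^{-1/2}$ to (\ref{C}).

The contribution of one graph to $F^{\tau,t}(f_T)-F^{\tau,T}(f_T)$ is a constant times $\int G\,e^{i\Psi}\,ds\,dy$, where
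\[
G=f_T(y)\ U^{-2}\ \Bigl(\prod_e\al_e\chi_e^{\tau,t}(\al_e)-\prod_e\al_e\chi_e^{\tau,T}(\al_e)\Bigr)\ .
\]
The integral has at most $cJ$ variables. On the support of $G$ all $\al_e$ lie in $[\tau,4T]$, and at least one of them is $\ge T$. By Lemma 2,
\eq
|\nabla\Psi|\ge T/(cJ^2)\qquad\mbox{on the support of }G\ .
\label{low}
\eqe

To estimate derivatives we continue analytically from a point $\al^0$ of the support. For $|s_e-s_e^0|\le1/4$ we have ${\rm Re}\,\al_e\ge\al_e^0/2$ and $|\al_e|\le2\al^0_e$. The polynomial $U$ is the determinant of the form $\sum\al_eq_e^2$ on the cycle flows. The modulus of this determinant is at least the determinant of the real part. So $|U|\ge2^{-l'}U(\al^0)\ge(\tau/2)^{l'}$.

Next let $q$ and $q^0$ be the currents at $\al$ and at $\al^0$ for the same real sources, and put $\|q\|^2=\sum\al_e^0|q_e|^2$. Since $\bar q-q^0$ is a cycle flow, $\sum\al_e|q_e|^2=\sum\al_eq_eq_e^0$. Hence $\|q\|\le4\|q^0\|$, which gives $|A|\le cJT$. So $\Psi$ is holomorphic and bounded by $cJT$ on a polydisc in $(s,y)$ of fixed radius.

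By Cauchy's estimate the second derivatives of $\Psi$ are at most $cJT$. On a polydisc of radius $J^{-5}/c$ the gradient therefore changes by at most a quarter of the lower bound (\ref{low}). There the vector field $V=\nabla\Psi/(\nabla\Psi\cdot\nabla\Psi)$ is holomorphic and bounded by $cJ^2/T$. On the support of $G$, any derivatives of order $j$ consequently satisfy
\eq
|\pa^jV|\le cJ^2\,T^{-1}\,(cJ^5)^j\,j!\ ,\qquad
|\pa^jG|\le T^{cJ}\,(c\,T^{1/2})^j\,j!^2\ .
\label{der}
\eqe
For the second bound we used Leibniz' rule, the bounds on $\kappa$, $f_T$ and $U$, and $\tau\ge P^{-4}T^{-2n}$.

We integrate by parts $r$ times, each time replacing $G$ by $i\,{\rm div}(VG)$. This produces at most $(cJ)^r(r+1)!$ terms. Each term contains $r$ components of $V$, the function $G$, and $r$ derivatives in all. The support of $G$ has volume at most $T^{cJ}$. By (\ref{der}),
\[
\Bigl|\int G\,e^{i\Psi}\Bigr|\ \le\ T^{cJ}\,\bigl(c\,J^8\,r^3\,T^{-1/2}\bigr)^r\ .
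\]

The number of graphs, with all assignments of loop orders to the vertices, is at most $(cJ)^{cJ}\le T^{cJ}$. By the Proposition at $t=\tau$, a vertex constant of order $j$ is $\ls\tau^{-1}(K_0^4N)^j$, where $N\le c(J+\log T)$. So the product of the vertex constants is also at most $T^{cJ}$. Altogether
\[
|F^{\tau,t}(f_T)-F^{\tau,T}(f_T)|\ \le\ T^{c_1J}\,\bigl(c_1J^8r^3\,T^{-1/2}\bigr)^r\ ,
\]
with an integer $c_1$ independent of $r$ and $c_*$. Choose $r=4(c_1+1)J$. Then choose $c_*$ so large that the bracket is at most $T^{-1/4}$ for $T\ge c_*J^{44}$. The r.h.s.\ is then at most $T^{-1}$, and (\ref{C}) is proven.

By Lemma 1 the limit $\Ga_{n,l}(f)$ exists and is $\ls\cK\,T_*^n$. We have $(l+\log P)^l\le l!\,e^l\,P$ and $T_*^n\le c\,2^l$. This proves (\ref{main2}) for the conditions (\ref{rc}), with the absolute constant $K=128\,e\,K_1$.

In an on-shell chart the convergence is uniform in $u$. So the distribution $\Ga_{n,l}$, smeared in $y$, is a continuous function of the $p_i^2$. Its value at $p_i^2=1$ is the restriction to the mass-shell which enters the LSZ formula.

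The same estimate identifies the limit $t\to\infty$ with Feynman's prescription. Replace $\chi$ by $\chi e^{-\varepsilon\al}$, with $0\le\varepsilon\le1$. The derivatives of $e^{-\varepsilon\al}$ with respect to $\log\al$ are bounded uniformly in $\varepsilon$. For a fixed graph, fixed $\tau$ and $f\in C_c^\infty$, the partial integrations can be applied directly to $f$. They show that the convergence for $t\to\infty$ is uniform in $\varepsilon$. Hence this limit commutes with $\varepsilon\to0$.

\section{Physical renormalization conditions}

We restore the coupling $g$. The full propagator is $i/(z-i\Sigma)$. By (\ref{sig}) its pole lies at $p^2=1$, and the wave function constant is $Z=(1-i\Sigma'(1))^{-1}$. Choose any real configuration $p^r$ of four momenta, for instance at or above threshold. The physical Green functions and the physical coupling are
\[
\Ga_n^{ph}=Z^{n/2}\,\Ga_n\ ,\qquad g_{ph}=i\,Z^2\,\Ga_4(p^r)=g+O(g^2)\ .
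\]
We show that the bounds survive the reexpansion in $g_{ph}$.

Fix $l\ge1$ and truncate the series $\Sigma'(1)$ and $\Ga_n/g^{n/2-1}$ after order $l$. This does not affect the coefficient we want. By section 4, the coefficients of order $1\le j\le l$ in $\Sigma'(1)$ and $\Ga_4(p^r)/g$ are bounded by $R^j$, where $R=K_3\,l$ and $K_3$ depends only on $p^r$. Thus $Z$ and $g_{ph}/g$ are holomorphic and equal to $1+O(R|g|)$ for small $R|g|$, with absolute constants. By Rouch\'e's theorem there is an absolute $\delta\in(0,1/4]$ such that $g$ is a holomorphic function of $g_{ph}$ for $|g_{ph}|\le\delta/R$, with $|g|\le2|g_{ph}|$ and $|Z|\le2$.

Suppose that $|\Ga_{n,j}|\le MR_1^j$ for $j\le l$, where $R_1\ge R$. Cauchy's estimate on the circle $|g_{ph}|=\delta/R_1$ gives
\[
|\Ga^{ph}_{n,l}|\le2^n\,M\,(R_1/\delta)^l\ .
\]
For (\ref{main1}) we take $R_1$ proportional to $l+\log P$. For (\ref{main2}) we take $R_1$ proportional to $l$. In both cases the factor of proportionality depends only on $p^r$, and the bounds follow after enlarging $K$.

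Finally let $\lambda=2eK|\zeta|\le1$. The inequality $(l+\log P)^l/l!\le\lambda^{-l}e^{\lambda l}P^\lambda$ shows that the $l$-th term of the Borel series of $\Ga_4^{ph}$ in the variable $\zeta$ is at most $2^{-l}P^\lambda$. Restoring the mass, we have established the following.

\medskip\noindent{\bf Theorem}: {\it Renormalize massive $\vp_4^4$-theory in Minkowski space with mass and wave function on-shell, and with the coupling defined at any fixed real momenta $p^r$. There is a constant $K$, depending only on $p^r$, such that (\ref{main1}) holds for all $l$ and all real momenta. For every $n\ge4$ and all $l$, (\ref{main2}) holds for compactly supported test functions on momentum space and on $M_n$.

Hence the Borel transforms of the amputated Green functions, and of the connected S-matrix elements between smooth, compactly supported, non-overlapping wave packets, converge in one common disc. The four-point function needs no smearing, and for all real $p$
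\[
\sum_{l\ge0}\frac{|\zeta|^l}{l!}\,|\Ga^{ph}_{4,l}(p)|\ \le\
2\,\Bigl(2+\frac{\|p\|}{m^2}\Bigr)^{2eK|\zeta|}\qquad
\mbox{for }\ |\zeta|\le\frac1{2eK}\ .
\]}

\bigskip\noindent{\bf References}:

\begin{itemize}

\item[{[CN]}] S. Coleman and R.E. Norton, Singularities in the physical region, Nuovo Cim. {\bf 38}, 438-442 (1965).

\item[{[CR]}] C. de Calan and V. Rivasseau, Local existence of the Borel transform in Euclidean $\Phi_4^4$, Commun. Math. Phys. {\bf 82}, 69-100 (1981).

\item[{[DFR]}] F. David, J. Feldman and V. Rivasseau, On the large order behavior of $\phi_4^4$, Commun. Math. Phys. {\bf 116}, 215-233 (1988).

\item[{[EE]}] J.-P. Eckmann and H. Epstein, Borel summability of the mass and the $S$-matrix in $\vp^4$ models, Commun. Math. Phys. {\bf 68}, 245-258 (1979).

\item[{[EG]}] H. Epstein and V. Glaser, Adiabatic limit in perturbation theory, in: Renormalization Theory, G. Velo and A.S. Wightman eds., Reidel (1976).

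\item[{[FMRS]}] J. Feldman, J. Magnen, V. Rivasseau and R. S\'en\'eor, Bounds on renormalized Feynman graphs, Commun. Math. Phys. {\bf 100}, 23-55 (1985).

\item[{[Hep1]}] K. Hepp, On the connection between the LSZ and Wightman quantum field theory, Commun. Math. Phys. {\bf 1}, 95-111 (1965).

\item[{[Hep2]}] K. Hepp, Proof of the Bogoliubov-Parasiuk theorem on renormalization, Commun. Math. Phys. {\bf 2}, 301-326 (1966).

\item[{[IS]}] D. Iagolnitzer and H.P. Stapp, Macroscopic causality and physical region analyticity in $S$-matrix theory, Commun. Math. Phys. {\bf 14}, 15-55 (1969).

\item[{[Kel]}] G. Keller, Local Borel summability of Euclidean $\Phi_4^4$: a simple proof via differential flow equations, Commun. Math. Phys. {\bf 161}, 311-323 (1994).

\item[{[KKS]}] G. Keller, Ch. Kopper and C. Schophaus, Perturbative renormalization with flow equations in Minkowski space, Helv. Phys. Acta {\bf 70}, 247-274 (1997).

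\item[{[KM]}] Ch. Kopper and F. Meunier, Large momentum bounds from flow equations, Ann. Henri Poincar\'e {\bf 3}, 435-449 (2002).

\item[{[Kop1]}] Ch. Kopper, Continuity of the four-point function of massive $\vp_4^4$-theory above threshold, Rev. Math. Phys. {\bf 19}, 725-747 (2007).

\item[{[Kop2]}] Ch. Kopper, On the local Borel transform of perturbation theory, Commun. Math. Phys. {\bf 295}, 669-699 (2010).

\item[{[Nak]}] N. Nakanishi, Graph Theory and Feynman Integrals, Gordon and Breach, New York (1971).

\item[{[Poh]}] K. Pohlmeyer, Large-momentum behavior of the Feynman amplitudes in the $\phi_4^4$-theory, J. Math. Phys. {\bf 23}, 2511 (1982).

\item[{[Pol]}] J. Polchinski, Renormalization and effective Lagrangians, Nucl. Phys. {\bf B231}, 269-295 (1984).

\item[{[Ste]}] E.M. Stein, Harmonic Analysis, Princeton Univ. Press, Princeton (1993).

\item[{[Wei]}] S. Weinberg, High-energy behavior in quantum field theory, Phys. Rev. {\bf 118}, 838-849 (1960).

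\end{itemize}

\end{document}
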